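\documentclass[a4paper,11pt]{article}
\usepackage[margin=22mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand*{\dd}{\mathop{}\!\mathrm{d}}

\title{An elementary proof of finite time blow-up for the\\
Willmore flow of symmetric figure-eight tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
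Rupp and Schlierf proved that the Willmore flow becomes singular in finite time if it starts at a symmetric figure-eight torus of revolution with energy at most $12\pi$. We give a short proof which needs neither compactness nor the classification of elastica. Two conservation laws, evaluated at the maximum of the tangent angle of the profile curve, give an explicit lower bound for the Willmore gradient.
\end{abstract}

{\small
\noindent\textbf{Keywords and phrases:} Willmore flow, finite time singularity, torus of revolution, tangent angle, conservation law.

\noindent\textbf{MSC(2020):} 53E40 (primary); 35B44 (secondary)
}

\section{Introduction and main results}

For an immersion $f\colon\Sigma\to\R^3$ of a closed surface, with area measure $\mu$ and mean curvature $H=\frac12(\kappa_1+\kappa_2)$, the \emph{Willmore energy} and the area are
\[
  \W(f)=\int_\Sigma H^2\dd\mu,\qquad \A(f)=\int_\Sigma\dd\mu .
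\]
The $L^2$-gradient flow of $\W$ is the \emph{Willmore flow}
\begin{equation}\label{eq:flow}
  \partial_tf=-\nabla\W(f),\qquad \nabla\W(f)=(\Delta H+|A^0|^2H)\vec N,
\end{equation}
where $\vec N$ denotes a unit normal and $|A^0|^2=\frac12(\kappa_1-\kappa_2)^2$. Its analysis goes back to Simonett \cite{Sim} and Kuwert--Sch\"atzle \cite{KS02,KS04}. For initial energy at most $8\pi$, the flow exists for all times and converges, both for spheres \cite{KS04} and for tori of revolution \cite{DMSS}. Slightly above $8\pi$ there are singular examples, due to Blatt \cite{Bla} for spheres and to Dall'Acqua--M\"uller--Sch\"atzle--Spener \cite{DMSS} for tori. These works do not decide whether the singular time is finite.

Rupp and Schlierf \cite{RS} recently settled this for a class of tori. Let $\Sph^1=\R/(2\pi\Z)$, $\T^2=\Sph^1\times\Sph^1$ and $\Hyp^2=\R\times(0,\infty)$. A smooth immersion $\gamma=(x,y)\colon\Sph^1\to\Hyp^2$ generates the torus of revolution
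\[
  f_\gamma\colon\T^2\to\R^3,\qquad f_\gamma(u,\varphi)=\big(x(u),\,y(u)\cos\varphi,\,y(u)\sin\varphi\big).
\]
The class in question consists of those $f_\gamma$ for which
\begin{equation}\label{eq:sym}
  \gamma\text{ has turning number zero}\quad\text{and}\quad
  \gamma(-u)=\operatorname{diag}(-1,1)\,\gamma(u)\text{ for all }u\in\Sph^1 .
\end{equation}
The purpose of this note is to give an elementary proof of their theorem.

\begin{theorem}[{Rupp--Schlierf \cite[Theorem 1.1]{RS}}]\label{thm:intro}
Let $f_0=f_{\gamma_0}$, where $\gamma_0$ satisfies \eqref{eq:sym}, and assume $\W(f_0)\le12\pi$. Then the maximal Willmore flow with initial datum $f_0$ has finite existence time.
\end{theorem}

As noted in \cite{RS}, the examples of \cite{MS,DMSS} give such initial data with energy as close to $8\pi$ as one likes.

Following \cite{RS}, we deduce the theorem from a scale-invariant lower bound for the gradient. In Theorem~\ref{thm:gradient} we obtain this bound in the explicit form
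\begin{equation}\label{eq:intro-gradient}
  \A(f_\gamma)\,\|\nabla\W(f_\gamma)\|_{L^2(\dd\mu)}>10^{-11}\big(12\pi-\W(f_\gamma)\big).
\end{equation}
The corresponding result \cite[Theorem 3.1]{RS} is proved by contradiction. That proof uses the classification of hyperbolic elastica \cite{LS,MS}, the convergence of Palais--Smale sequences to an inverted catenoid (building on \cite{DMRS}), an energy quantization result, and the Jacobi equation on a collapsing neck.

Our proof works on one fixed curve and uses only calculus in one variable. Let $\theta$ be the tangent angle of $\gamma$ as a function of hyperbolic arclength, and let $\Theta=\max\theta$. The expression $\cos^2\theta-\theta'^2$ is a linear combination of two Noether quantities $P$ and $Q$, which come from translations and dilations. The key point is that $Q$ has a known sign wherever the tangent is vertical. Integrating $Q'$ between two vertical tangents then bounds $P$, and in turn $Q$, by the gradient. At the maximum of $\theta$, this bounds $\cos^2\Theta$ by the gradient. But $\Theta$ stays away from $\pi/2$ because the curve closes up, and away from $3\pi/2$ when the energy is below $12\pi$. This gives \eqref{eq:intro-gradient}.

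Besides the reduction to a gradient bound, we take from \cite{RS} the idea of using that $P$ is almost constant, and of evaluating $P$ at a zero of $H$. The only results used without proof are the first variation formulas for $\W$ and $\A$ and the well-posedness of \eqref{eq:flow}. They are recalled in Section~\ref{sec:main}.

\section{Preliminaries}

\subsection{Surfaces of revolution and the tangent angle}

Let $\gamma=(x,y)$ be a smooth closed immersed curve in $\Hyp^2$ with turning number zero. We parametrize it by hyperbolic arclength $s$, which means $|\gamma'|=y$, and regard it as an $L$-periodic map on $\R$, where $L$ is its hyperbolic length. Then
\begin{equation}\label{eq:angle}
  x'=y\cos\theta,\qquad y'=y\sin\theta
\end{equation}
for a smooth function $\theta$. Since the turning number is zero, $\theta$ is $L$-periodic too.

The metric of $f_\gamma$ is $y^2(\dd s^2+\dd\varphi^2)$. For the normal $\vec N=(\sin\theta,-\cos\theta\cos\varphi,-\cos\theta\sin\varphi)$, the principal curvatures are $-\theta'/y$ and $\cos\theta/y$. Hence
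\begin{equation}\label{eq:H}
  \dd\mu=y^2\dd s\dd\varphi,\qquad
  H=\frac{\cos\theta-\theta'}{2y},\qquad
  |A^0|^2=\frac{(\cos\theta+\theta')^2}{2y^2},\qquad
  \Delta H=\frac{H''}{y^2}.
\end{equation}
As $\theta'\cos\theta=(\sin\theta)'$ has integral zero, we get
\begin{equation}\label{eq:E}
  \E:=\frac2\pi\W(f_\gamma)=\int_0^L(\cos\theta-\theta')^2\dd s=\int_0^L\big(\theta'^2+\cos^2\theta\big)\dd s .
\end{equation}
We abbreviate
\begin{equation}\label{eq:kw}
  k:=\frac{\cos^2\theta-\theta'^2}{4y},\qquad
  w:=y^2\big(\Delta H+|A^0|^2H\big)=H''+(\cos\theta+\theta')k,
\end{equation}
and measure the size of the gradient by
\begin{equation}\label{eq:eps}
  \eps:=\int_0^L|w|\dd s=\frac1{2\pi}\|\nabla\W(f_\gamma)\|_{L^1(\dd\mu)} .
\end{equation}
No smallness of $\eps$ will be assumed.

\subsection{Two Noether quantities}

\begin{proposition}\label{prop:noether}
The $L$-periodic functions
\begin{equation}\label{eq:PQ}
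  P:=H'\sin\theta-k\cos\theta,\qquad Q:=yH'\cos\theta+yk\sin\theta
\end{equation}
satisfy
\begin{gather}
  P'=w\sin\theta,\qquad Q'=(P+w)\,x',\label{eq:laws}\\
  \cos^2\theta-\theta'^2=4\,(Q\sin\theta-yP\cos\theta).\label{eq:discrepancy}
\end{gather}
Moreover,
\begin{equation}\label{eq:sign}
  Q\le0\ \text{ where }\theta=\tfrac\pi2,\qquad Q\ge0\ \text{ where }\theta=-\tfrac\pi2 .
\end{equation}
\end{proposition}

\begin{proof}
Differentiating $H$ in \eqref{eq:H} gives $yH'=-\frac12(\theta''+\sin\theta\cos\theta)$. Therefore
\[
  (yk)'=y\theta'H',\qquad\text{that is,}\qquad k'=\theta'H'-k\sin\theta .
\]
With these identities, the terms containing $\theta'H'$ cancel when we differentiate \eqref{eq:PQ}. What remains is
\begin{align*}
  P'&=(H''+k\cos\theta+k\theta')\sin\theta=w\sin\theta,\\
  Q'&=(H''+H'\sin\theta+k\theta')\,y\cos\theta=(P+w)\,x' .
\end{align*}
Next, \eqref{eq:PQ} gives $Q\sin\theta-yP\cos\theta=yk$, which is \eqref{eq:discrepancy}. Where $\cos\theta=0$, this reads $4Q\sin\theta=-\theta'^2\le0$, and \eqref{eq:sign} follows.
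\end{proof}

The identities \eqref{eq:laws} are known conservation laws. If $w\equiv0$, then $P$ and $Q-xP$ are constant, reflecting the invariance of $\W$ under axial translations and under dilations; see \cite{Ber} for the general theory. Up to a factor, $P$ is the first integral of Zheng--Liu \cite{ZL} and the Noether quantity of \cite{RS}; see also \cite{DDW}. For $w\equiv0$, a form of \eqref{eq:discrepancy} can be found in \cite[Section 3.3]{Tu}.

\subsection{Estimates for symmetric curves with zero turning number}\label{sec:estimates}

In this subsection, $\gamma$ satisfies \eqref{eq:sym} and $\W(f_\gamma)\le12\pi$, that is, $\E\le24$.

We measure $s$ from $u=0$, so that $x$ is odd and $y$ is even in $s$. Then $y'(0)=0$, and after reversing the orientation if necessary we may take $\theta(0)=0$. By \eqref{eq:angle}, the continuous function $\theta(s)+\theta(-s)$ has values in $2\pi\Z$, so $\theta$ is odd. Put
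\[
  \Theta:=\max\theta=-\min\theta,\qquad h:=\max y .
\]
Since $x$ is periodic and $x'(0)>0$, the function $\cos\theta$ is negative somewhere. Thus
\begin{equation}\label{eq:range}
  \Theta>\tfrac\pi2,\qquad\text{and $\theta$ attains both values $\pm\tfrac\pi2$.}
\end{equation}
In particular $2\pi<\int_0^L|\theta'|\dd s\le\sqrt{24L}$, so $L>1$.

The first lemma says that a horizontal tangent forces a definite horizontal displacement, and it compares $h$ with the Euclidean length and the area. The integration by parts used for the length also appears in \cite[Section 2.3]{DMSS}.

\begin{lemma}\label{lem:horizontal}
If $\sin\theta(s_0)=0$, then
\begin{equation}\label{eq:width}
  |x'|\ge\tfrac12\,y(s_0)\quad\text{on }J(s_0):=\big[s_0-\tfrac1{24},\,s_0+\tfrac1{24}\big].
\end{equation}
Furthermore,
\begin{equation}\label{eq:length}
  \int_0^Ly\dd s\le24h\qquad\text{and}\qquad h\le3\,\A(f_\gamma)^{1/2}.
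\end{equation}
\end{lemma}

\begin{proof}
On $J(s_0)$ we have $|\theta-\theta(s_0)|\le(\E/24)^{1/2}\le1$ by \eqref{eq:E} and Cauchy--Schwarz. We also have $y\ge e^{-1/24}y(s_0)$ there, because $|y'|\le y$. Since $e^{-1/24}\cos1>\frac12$, this proves \eqref{eq:width}.

Integration by parts, Cauchy--Schwarz and \eqref{eq:E} give
\[
  \int_0^Ly\dd s=\int_0^L(y\cos^2\theta+y'\sin\theta)\dd s
  =\int_0^Ly\cos\theta\,(\cos\theta-\theta')\dd s\le h\,\E\le24h .
\]
Finally, choose $s_0$ with $y(s_0)=h$. Then $\sin\theta(s_0)=0$, so $y\ge|x'|\ge h/2$ on $J(s_0)$. Hence $\A(f_\gamma)=2\pi\int_0^Ly^2\dd s\ge\pi h^2/24\ge h^2/9$.
\end{proof}

Next we keep $\Theta$ away from the zeros of the cosine. The second case of the proof is the standard Modica--Mortola estimate, cf.\ \cite{Mod}.

\begin{lemma}[The maximal angle]\label{lem:angle}
We have $\cos^2\Theta>10^{-7}(24-\E)$.
\end{lemma}

\begin{proof}
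Suppose first that $\Theta<\pi$. Then $\cos\theta\ge-|\cos\Theta|$ everywhere, and $\theta(s_0)=0$ at a point with $y(s_0)=h$. Use \eqref{eq:width} on $J(s_0)$ and \eqref{eq:length} on the rest of a period to get
\[
  0=\int_0^Lx'\dd s\ge\frac h{24}-24h\,|\cos\Theta| .
\]
Thus $\cos^2\Theta\ge24^{-4}>24\cdot10^{-7}$.

Now suppose that $\Theta\ge\pi$. We cannot have $|\theta'|\equiv|\cos\theta|$. Indeed, this would give $|(\cos\theta)'|\le|\cos\theta|$, and by Gronwall's inequality $\cos\theta$ could not take both values $1$ and $0$. In one period, $\theta$ crosses $[-\Theta,\Theta]$ at least twice, so \eqref{eq:E} yields
\[
  24\ge\E>2\int_0^L|\theta'\cos\theta|\dd s\ge8\int_0^\Theta|\cos t|\dd t .
\]
Since $\int_0^{3\pi/2}|\cos t|\dd t=3$, we obtain $\Theta<\frac{3\pi}2$. The right-hand side therefore equals $8(2-\sin\Theta)$, and $\sin\Theta\le0$. We conclude that
\[
  24-\E<8(1+\sin\Theta)\le8(1+\sin\Theta)(1-\sin\Theta)=8\cos^2\Theta .\qedhere
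\]
\end{proof}

By \eqref{eq:laws}, the oscillation of $P$ is at most $\eps$. The main step is to show that $P$ itself is of this size.

\begin{lemma}[The gradient controls $P$]\label{lem:P}
We have $\max|P|\le25\,\eps$.
\end{lemma}

\begin{proof}
It suffices to prove $\min|P|\le24\eps$. We may therefore assume that $P$ has no zero. Let $\sigma\in\{\pm1\}$ be its sign. By \eqref{eq:range} and the periodicity of $\theta$, there are $a<b<a+L$ with
\[
  \theta(a)=-\sigma\tfrac\pi2,\qquad\theta(b)=\sigma\tfrac\pi2,\qquad|\theta|<\tfrac\pi2\ \text{ on }(a,b).
\]
Thus $x'>0$ on $(a,b)$ and $x'(a)=x'(b)=0$. From \eqref{eq:sign} and \eqref{eq:laws} we get
\[
  0\ge\sigma\big(Q(b)-Q(a)\big)=\int_a^b\big(|P|+\sigma w\big)\,x'\dd s,
\]
and consequently
\begin{equation}\label{eq:arc}
  \min|P|\cdot\int_a^bx'\dd s\le\eps\,\max_{[a,b]}x' .
\end{equation}

We claim that the maximum in \eqref{eq:arc} is attained at a point $s_0\in(a,b)$ with $\theta(s_0)=0$.

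If $\sigma=-1$, then $y'(a)>0>y'(b)$, so $y|_{[a,b]}$ attains its maximum at an interior point $s_0$. There $\theta(s_0)=0$, and $x'\le y\le y(s_0)=x'(s_0)$ on $[a,b]$.

If $\sigma=1$, let $s_0\in(a,b)$ be any maximum point of $x'|_{[a,b]}$. By \eqref{eq:angle} and \eqref{eq:H},
\[
  x''=2y^2H\sin\theta,
\]
and this vanishes at $s_0$. Suppose that $H(s_0)=0$. Then $k(s_0)=0$ as well, and at $s_0$ we find
\[
  x'''=2y^2H'\sin\theta=2y^2P>0 .
\]
This is impossible at a maximum of $x'$. Hence $\sin\theta(s_0)=0$, and the claim is proved.

By \eqref{eq:width}, $x'\ge\frac12y(s_0)=\frac12x'(s_0)>0$ on $J(s_0)$. In particular $J(s_0)\subset(a,b)$, and so
\[
  \int_a^bx'\dd s\ge\frac1{24}\,x'(s_0)=\frac1{24}\max_{[a,b]}x' .
\]
Inserting this into \eqref{eq:arc} gives $\min|P|\le24\eps$.
\end{proof}

\section{Proof of the main results}\label{sec:main}

We begin with \eqref{eq:intro-gradient}, which even holds with the $L^1$-norm of the gradient.

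\begin{theorem}\label{thm:gradient}
If $\gamma$ satisfies \eqref{eq:sym} and $\W(f_\gamma)\le12\pi$, then
\[
  \A(f_\gamma)\,\|\nabla\W(f_\gamma)\|_{L^2(\dd\mu)}
  \ge\A(f_\gamma)^{1/2}\,\|\nabla\W(f_\gamma)\|_{L^1(\dd\mu)}
  >10^{-11}\big(12\pi-\W(f_\gamma)\big).
\]
In particular, $\nabla\W(f_\gamma)\not\equiv0$.
\end{theorem}

\begin{proof}
The first inequality is Cauchy--Schwarz. All terms are independent of the parametrization, so we may use the setting of Section~\ref{sec:estimates}. By \eqref{eq:sign} and \eqref{eq:range}, $Q$ has a zero. Hence \eqref{eq:laws}, Lemma~\ref{lem:P} and \eqref{eq:length} give
\[
  \max|Q|\le\int_0^L\big(|P|+|w|\big)\,y\dd s\le25\eps\cdot24h+\eps h=601\,\eps h .
\]
Now evaluate \eqref{eq:discrepancy} at a maximum point of $\theta$. There $\theta'=0$, so
\begin{equation}\label{eq:upper}
  \cos^2\Theta\le4\big(\max|Q|+h\max|P|\big)\le2504\,\eps h .
\end{equation}
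Combining this with Lemma~\ref{lem:angle}, \eqref{eq:eps} and \eqref{eq:length}, we arrive at
\[
  10^{-7}\cdot\frac2\pi\big(12\pi-\W(f_\gamma)\big)<\cos^2\Theta
  \le2504\cdot\frac3{2\pi}\,\A(f_\gamma)^{1/2}\,\|\nabla\W(f_\gamma)\|_{L^1(\dd\mu)} .
\]
Since $2504\cdot\frac34<10^4$, the theorem follows.
\end{proof}

\begin{remark}[Role of the hypotheses]
The reflection symmetry was used only to arrange that $\min\theta=-\max\theta$. The precise value $12\pi$ matters only in the second case of Lemma~\ref{lem:angle}. Under any other energy bound, the same proof gives \eqref{eq:upper} with a constant depending on that bound.
\end{remark}

We turn to the flow and recall the standard facts; see \cite{KS02} and \cite[Section 2.1]{DMSS}. For each smooth immersion $f_0\colon\T^2\to\R^3$, equation \eqref{eq:flow} has a unique maximal smooth solution $f\colon[0,T_{\max})\times\T^2\to\R^3$ with $f(0)=f_0$. By the first variation formulas,
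\begin{equation}\label{eq:variation}
  \frac{\dd}{\dd t}\W(f)=-\int_{\T^2}|\nabla\W(f)|^2\dd\mu,\qquad
  \frac{\dd}{\dd t}\A(f)=2\int_{\T^2}H\,\langle\nabla\W(f),\vec N\rangle\dd\mu .
\end{equation}

The class \eqref{eq:sym} is preserved by the flow, as in \cite{DMSS,DMRS}. To see this, let $f_0=f_{\gamma_0}$ with $\gamma_0$ satisfying \eqref{eq:sym}. By uniqueness, every identity $f_0\circ\psi=Of_0$, with $\psi$ a diffeomorphism of $\T^2$ and $O\in O(3)$, also holds for $f(t)$. The symmetries $\varphi\mapsto\varphi+\alpha$ and $\varphi\mapsto-\varphi$ show that $f(t)=f_{\gamma(t)}$ for a smooth family of plane curves $\gamma(t)$. Since $f(t)$ is an immersion, these curves are immersed and never meet the axis. They thus stay in $\Hyp^2$ and keep their turning number. The symmetry $u\mapsto-u$ gives the second condition in \eqref{eq:sym}.

We can now recover the lifespan estimate of \cite[Theorem 3.3]{RS}. The argument also shows that the area stays bounded above and away from zero.

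\begin{theorem}\label{thm:main}
Let $\delta>0$, $c:=10^{-11}\delta$ and $K:=156\pi/c$. Let $f_0=f_{\gamma_0}$, where $\gamma_0$ satisfies \eqref{eq:sym}, and assume $\W(f_0)\le12\pi-\delta$. Then the maximal Willmore flow starting at $f_0$ satisfies
\[
  e^{-K}\le\frac{\A(f(t))}{\A(f_0)}\le e^K\quad\text{for }0\le t<T_{\max},
  \qquad\text{and}\qquad
  T_{\max}\le\frac{12\pi e^{2K}}{c^2}\,\A(f_0)^2 .
\]
\end{theorem}

\begin{proof}
Write $v(t)=\|\nabla\W(f(t))\|_{L^2(\dd\mu)}$ and $\A(t)=\A(f(t))$. By \eqref{eq:variation}, the energy is nonincreasing and $\int_0^{T_{\max}}v^2\dd t\le12\pi$. Theorem~\ref{thm:gradient} therefore gives $\A v\ge c$ at all times. By \eqref{eq:variation} and Cauchy--Schwarz, $|\frac{\dd}{\dd t}\A|\le2\sqrt{12\pi}\,v\le13v$. Hence
\[
  \Big|\frac{\dd}{\dd t}\log\A\Big|\le\frac{13v}{\A}\le\frac{13}{c}\,v^2 ,
\]
and integration gives the area bounds. These imply $v\ge ce^{-K}/\A(f_0)$ on $[0,T_{\max})$, so that
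\[
  \frac{c^2e^{-2K}}{\A(f_0)^2}\,T_{\max}\le\int_0^{T_{\max}}v^2\dd t\le12\pi .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
By Theorem~\ref{thm:gradient} we have $\nabla\W(f_0)\not\equiv0$, also when $\W(f_0)=12\pi$. Fix $t_0\in(0,T_{\max})$. Then $\delta:=12\pi-\W(f(t_0))$ is positive by \eqref{eq:variation}, and the profile curve of $f(t_0)$ satisfies \eqref{eq:sym}. Theorem~\ref{thm:main}, applied to the initial datum $f(t_0)$, shows that $T_{\max}<\infty$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Ber} Y.~Bernard, \emph{Noether's theorem and the Willmore functional}, Adv. Calc. Var. \textbf{9} (2016).

\bibitem{Bla} S.~Blatt, \emph{A singular example for the Willmore flow}, Analysis (Munich) \textbf{29} (2009).

\bibitem{DDW} A.~Dall'Acqua, K.~Deckelnick and G.~Wheeler, \emph{Unstable Willmore surfaces of revolution subject to natural boundary conditions}, Calc. Var. Partial Differential Equations \textbf{48} (2013).

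\bibitem{DMRS} A.~Dall'Acqua, M.~M\"uller, F.~Rupp and M.~Schlierf, \emph{Dimension reduction for Willmore flows of tori: fixed conformal class and analysis of singularities}, arXiv:2502.12606 (2025).

\bibitem{DMSS} A.~Dall'Acqua, M.~M\"uller, R.~Sch\"atzle and A.~Spener, \emph{The Willmore flow of tori of revolution}, Anal. PDE \textbf{17} (2024); arXiv:2005.13500.

\bibitem{KS02} E.~Kuwert and R.~Sch\"atzle, \emph{Gradient flow for the Willmore functional}, Comm. Anal. Geom. \textbf{10} (2002).

\bibitem{KS04} E.~Kuwert and R.~Sch\"atzle, \emph{Removability of point singularities of Willmore surfaces}, Ann. of Math. (2) \textbf{160} (2004).

\bibitem{LS} J.~Langer and D.~A.~Singer, \emph{The total squared curvature of closed curves}, J. Differential Geom. \textbf{20} (1984).

\bibitem{Mod} L.~Modica, \emph{The gradient theory of phase transitions and the minimal interface criterion}, Arch. Rational Mech. Anal. \textbf{98} (1987).

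\bibitem{MS} M.~M\"uller and A.~Spener, \emph{On the convergence of the elastic flow in the hyperbolic plane}, Geom. Flows \textbf{5} (2020).

\bibitem{RS} F.~Rupp and M.~Schlierf, \emph{Finite time blow-up for the Willmore flow of symmetric figure-eight tori}, arXiv preprint, November 2026.

\bibitem{Sim} G.~Simonett, \emph{The Willmore flow near spheres}, Differential Integral Equations \textbf{14} (2001).

\bibitem{Tu} Z.~C.~Tu, \emph{Axisymmetric membrane shapes in the Willmore and Helfrich models: first integrals and a hyperbolic formulation}, arXiv:2606.01001 (2026).

\bibitem{ZL} W.-M.~Zheng and J.~Liu, \emph{Helfrich shape equation for axisymmetric vesicles as a first integral}, Phys. Rev. E \textbf{48} (1993), 2856.

\end{thebibliography}
\end{document}
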